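\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\opt}{\textsc{Opt}}
\newcommand{\alg}{\textsc{Alg}}
\newcommand{\av}[1]{\langle #1\rangle}

\title{A Stronger Impossibility Result for Knapsack Secretary,\\ Nearly Tight for Large and Small Items}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the knapsack secretary problem, items with values and sizes arrive in random order and must be packed online. Two recent papers showed that the ratio $1/e$ of the classical secretary problem is out of reach here, and the stronger one gives an upper bound of $0.36437$. Both use $1$--$B$ instances, in which every item takes up either the whole knapsack or a $1/B$ fraction of it.

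We lower the bound to $0.3631$. The proof reduces the problem to a continuous-time stopping game and gives a closed-form certificate for that game, which can be checked by hand. We also show that the new bound is nearly tight for this class: for large $B$ we give a $0.357$-competitive algorithm, where the best previous ratio was $1/(e+1)\approx0.269$. The optimal ratio for $1$--$B$ instances with large $B$ is thus determined to within $2\%$.
\end{abstract}

\section{Introduction}

The classical secretary problem asks for the best of $n$ items that are presented in random order, and its optimal competitive ratio is $1/e$. A basic question about each of its combinatorial extensions is how much the added constraint costs. We study this question for a knapsack constraint. Each arriving item shows a value and a size, the algorithm takes it or loses it, and the items taken must fit in a knapsack of capacity $1$.

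Babaioff, Immorlica, Kempe and Kleinberg~\cite{BIKK} posed the problem and obtained the ratio $1/(10e)$. Later work raised this to $1/8.06$~\cite{KRTV14}, $1/6.65$~\cite{AKL} and $1/6.52$~\cite{KK}. The current record is $0.178$, due to Balkanski, Chatzitheodorou, Fotakis and Tolias~\cite{BCFT}.

The main theorem of~\cite{BCFT} is that no algorithm is $(1/e-0.0001)$-competitive. Independently, Garbea, Patel and Pountourakis~\cite{GPP} proved the upper bound $0.36437$, which is the best one we know of. Both proofs use \emph{$1$--$B$ instances}, whose sizes are all $1$ or $1/B$, with $B$ large. This class was introduced by Abels, Ladewig, Schewior and Stinzend\"orfer~\cite{ALSS}. They showed that as $B\to\infty$, the optimal ratio for algorithms that only compare values is $1/(e+1)$. For general algorithms, the optimal ratio on this class was therefore only known to lie between $0.269$ and $0.36437$.

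\begin{center}
\emph{How far below $1/e$ can the conflict between large and small items push the competitive ratio?}
\end{center}

Our main result is a stronger impossibility.

\begin{theorem}\label{thm:upper}
For every sufficiently large $B$, no algorithm is $0.3631$-competitive on $1$--$B$ instances. In particular, no algorithm for the knapsack secretary problem is $0.3631$-competitive.
\end{theorem}

The theorem covers randomized algorithms with unlimited computation. It also applies to the online generalized assignment problem in random order, which contains knapsack as a special case. The numerical gain over~\cite{GPP} is modest: the distance from $1/e$ grows from $0.0035$ to more than $0.0047$. Our second result shows that instances of this kind leave room for very little more.

\begin{theorem}\label{thm:lower}
For every $\varepsilon>0$ there is a polynomial-time algorithm that is $(0.3572-O(\varepsilon^{1/3}))$-competitive on instances in which every size is either $1$ or at most $\varepsilon$.
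\end{theorem}

\begin{corollary}
For every sufficiently large $B$, the optimal competitive ratio on $1$--$B$ instances lies between $0.357$ and $0.3631$.
\end{corollary}

Any impossibility result below $0.357$ must therefore use items of intermediate size. We do not improve the ratio $0.178$ for unrestricted sizes. For small $B$ we also do not improve the ratio $1/5.10-o(1)$, which~\cite{GPP} prove for every $B\ge2$.

\paragraph{Closest earlier work.}
Our hard family is the one used in~\cite{BCFT,GPP}. We remove cardinal information by Ramsey's theorem, as in~\cite{GPP}; this method goes back to~\cite{MSM,CDFS}. Solving a dynamic program for a prior on the number of large items is also the approach of~\cite{GPP}, and the tractability of geometric priors in best-choice problems is classical~\cite{BS}. The new part of Theorem~\ref{thm:upper} is the prior and its certificate. In Theorem~\ref{thm:lower}, we condition on the set of arrived items as Kesselheim, Radke, T\"onnis and V\"ocking do~\cite{KRTV13}, and the idea of favoring small items in comparisons comes from~\cite{ALSS}. The randomized comparison rule and its analysis are new.

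\subsection{Technical Overview}

\noindent\textbf{The Impossibility Result.}
A hard instance has many small items of equal value and an unknown number $m$ of far more valuable large items. If $m\ge1$, the algorithm must catch the best large item. If $m=0$, it must start collecting small items in time. We bound a weighted average of its performance over all $m$.

Garbea et al.\ use a beta-binomial prior for which the dynamic program does not depend on how many large items have been seen. Geometric weights have the same property. Such a prior makes no use of the fact that the algorithm cannot tell which large item it is looking at. The best response to it does poorly when $m=1$ and has a surplus when $m=2$. We therefore raise the weight of $m=1$ and give $m=2$ no weight at all. Only the first two arrivals are affected by this change, so the dynamic program still has a closed form.

\smallskip\noindent\textbf{The Algorithm.}
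The algorithm has the same acceptance rate as the classical secretary rule. In effect, it stops at a random time $t$ and makes one of two choices from the items seen so far. It takes the best large item, or it takes the best small item and then collects the good small items that are still to come.

The difficulty is that the value still to come must be estimated from the past. A low estimate means that few good items have arrived, and so that many remain. Thus a large item placed near the decision threshold makes the algorithm give up the small items exactly when they are worth most. We handle this by choosing the small items with probability \emph{proportional} to the estimate. If the true future value is $F$ and the estimate is $Y$, this rule loses at most $(\sqrt F-\sqrt Y)_+^2$, whatever the large items are. This loss is a convex function of the item values. Hence the worst case consists of $k$ items of equal value, and two moments of a binomial variable settle it.

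\section{Preliminaries}

An instance has $n$ items with values $v_i\ge0$ and sizes $s_i\in(0,1]$. For a set $A$, we write $v(A)$ and $s(A)$ for its total value and total size. The optimum is $\opt=\max\{v(A):s(A)\le1\}$. The algorithm knows $n$, sees the items in uniformly random order, and decides on each item when it arrives. It is \emph{$c$-competitive} on a class of instances if its accepted set is always feasible and its value $\alg$ satisfies $\E[\alg]\ge c\cdot\opt$ on every instance in the class. Items of size $1$ are \emph{large}, and all others are \emph{small}. We write $a_+=\max\{a,0\}$.

We also use the continuous-time model~\cite{Bruss}, in which the items have independent arrival times that are uniform on $[0,1]$. An algorithm in the random-order model can create such times by sorting $n$ uniform numbers. We write $S_t$ for the set of items that have arrived by time $t$. It contains each item independently with probability $t$.

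\section{The Impossibility Result}

Section~\ref{sec:family} describes the hard instances, and Section~\ref{sec:reduction} turns an algorithm for them into a strategy in a stopping game. Section~\ref{sec:dp} bounds weighted sums of payoffs in this game. We choose the weights in Section~\ref{sec:weights} and prove Theorem~\ref{thm:upper} in Section~\ref{sec:together}.

\subsection{The Family of Hard Instances}\label{sec:family}

An instance of the family $\mathcal I_B$ has $n=B$ items. For some $m\ge0$, it has $m$ large items with distinct values in $\{B^2,B^4,B^6,\dots\}$. The other $B-m$ items have size $1/B$ and value $1$.

If $m=0$, then $\opt=B$. If $m\ge1$, the optimum is the best large item, and every other feasible set has value at most $\opt/B$. A $c$-competitive algorithm must then accept the best large item with probability at least $c-1/B$.

\subsection{The Reduction to a Stopping Game}\label{sec:reduction}

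\begin{definition}
In the \emph{stopping game}, an unknown number $m\ge0$ of ranked candidates arrive at independent uniform times in $[0,1]$. The player sees each arrival time and the rank of the arriving candidate among those seen so far. The player may accept a candidate on arrival, or quit at any time before the first arrival. Either action ends the game.

For a randomized strategy, let $T$ be the time at which it quits if nobody arrives, with $T=1$ if it never does. Its payoffs are $p_0=\E[1-T]$ and, for $m\ge1$, the probability $p_m$ that it accepts the best of $m$ candidates.
\end{definition}

\begin{lemma}\label{lem:reduction}
Let $H\le B$. If some algorithm is $c$-competitive on $\mathcal I_B$, then some strategy has $p_m\ge c-(H^2+2)/B$ for all $0\le m\le H$.
\end{lemma}

\begin{proof}
A \emph{pattern} consists of a position $i\le B$, the positions of the large items among the first $i$ arrivals, and the relative order of their values. There are finitely many patterns. A pattern with $j$ large items and a set $Z$ of $j$ values determine the input up to position $i$. Consider the probability that the algorithm accepts item $i$ of this input, given that it rejected all earlier items. Take it to be $0$ if the condition has probability $0$. Round it down to a multiple of $1/B^2$, and color $Z$ by the vector of these rounded numbers over all patterns with $j$ large items.

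Ramsey's theorem states that every finite coloring of the $j$-subsets of an infinite set is constant on the $j$-subsets of some infinite subset. Applying it for $j=1,\dots,H$ in turn gives an infinite set of values on which the color of $Z$ depends only on $|Z|\le H$. These colors define a rule $A'$ for the first acceptance that looks only at patterns. We let $A'$ reject once it has seen more than $H$ large items.

Take an instance with $m\le H$ large values from this infinite set. We can couple $A'$ with the algorithm so that their first acceptances agree except with probability $B\cdot B^{-2}=1/B$. For $1\le m\le H$, the rule $A'$ therefore accepts the best large item with probability at least $c-2/B$. For $m=0$, an algorithm whose first acceptance is at position $I$ collects at most $B-I+1$, where $I=B+1$ if it accepts nothing. Hence under $A'$ we have $\E[(1-I/B)_+]\ge c-2/B$.

To play the game, cut $[0,1]$ into $B$ equal intervals. When a candidate arrives, present it to $A'$ as a large item. When an interval ends without an arrival, present a small item. If $A'$ accepts a large item, accept the candidate. If it accepts a small item before any candidate has arrived, quit. If it accepts a small item later, or if two candidates share an interval, reject everything from then on.

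For $m=0$ this gives $T=\min\{I/B,1\}$. For $1\le m\le H$, two candidates share an interval with probability at most $H^2/B$. Conditioned on this not happening, the patterns are distributed as in the random-order model. The claim follows.
\end{proof}

\subsection{Dynamic Program Formulation}\label{sec:dp}

Fix $r\in(0,1)$ and a bounded sequence $\mu_0,\mu_1,\ldots\ge0$. We use the weights
\[
\lambda_0=r\mu_0,\qquad \lambda_m=r^m\mu_m\quad(m\ge1).
\]
We measure time by $x=1-r(1-t)$, which ranges over $[1-r,1]$. For $j\ge1$, let
\[
R_j(x)=\sum_{m\ge j}\mu_m\binom{m-1}{j-1}(1-x)^{m-j}.
\]
This is the weighted reward for accepting the $j$-th candidate at time $x$ when it is the best so far.

\begin{lemma}\label{lem:dp}
Suppose that nonnegative continuous functions $V_1,V_2,\dots$ on $[1-r,1]$ satisfy
\begin{equation}\label{eq:dp}
V_j(x)=\int_x^1\Big(jV_{j+1}(y)+\max\{R_{j+1}(y),V_{j+1}(y)\}\Big)\,dy\qquad(j\ge1).
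\end{equation}
Then every strategy satisfies
\[
\sum_{m\ge0}\lambda_mp_m\le\max_{\xi\in[1-r,1]}\Big(\mu_0(1-\xi)+\int_{1-r}^{\xi}\max\{R_1(x),V_1(x)\}\,dx\Big).
\]
\end{lemma}

\begin{proof}
A \emph{history} $h$ of length $j$ lists the first $j$ arrival times $x_1<\dots<x_j$ and their relative ranks. Call $h$ a \emph{record} if its last candidate is the best so far. Let $\alpha(h)$ be the probability that the strategy, shown $h$, accepts the last candidate. Let $\beta(h)$ be the probability that it is still playing after that candidate. If $h'$ extends $h$ by one arrival, then $\alpha(h')+\beta(h')\le\beta(h)$.

Suppose there are $m\ge j$ candidates, and let $h$ be a record. The first $j$ arrival times have density $\frac{m!}{(m-j)!}(1-t_j)^{m-j}$. The ranks in $h$ have probability $1/j!$. Independently, the best candidate is among the first $j$ with probability $j/m$. In the variables $x_1,\dots,x_j$, the density of seeing $h$ with its last candidate being the best overall is thus
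\[
r^{-m}\binom{m-1}{j-1}(1-x_j)^{m-j}.
\]
Multiplying by $\lambda_m$ and summing over $m$ gives
\begin{equation}\label{eq:sum}
\sum_{m\ge1}\lambda_mp_m=\sum_{j\ge1}\int_{\text{records }h\text{ of length }j}\alpha(h)R_j(x_j)\,dh,
\end{equation}
where $dh$ integrates over times and sums over ranks.

Let $\Gamma_d(h)$ be the part of~\eqref{eq:sum} that comes from histories extending $h$ by between $1$ and $d$ arrivals. We claim that $\Gamma_d(h)\le\beta(h)V_j(x_j)$ for every $h$ of length $j$. This is clear for $d=0$. For the inductive step, let $h'$ extend $h$ by an arrival at time $y$. One of the $j+1$ possible ranks makes $h'$ a record, and it contributes
\[
\alpha(h')R_{j+1}(y)+\Gamma_{d-1}(h')\le\beta(h)\max\{R_{j+1}(y),V_{j+1}(y)\}.
\]
Each of the other $j$ ranks contributes at most $\beta(h)V_{j+1}(y)$. Integrating over $y$ and using~\eqref{eq:dp} proves the claim. By monotone convergence it also holds for $d=\infty$.

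Now let $\xi=1-r(1-T)$. A history $h$ of length one at time $x$ has $\alpha(h)+\beta(h)\le\Pr[\xi\ge x]$. So~\eqref{eq:sum} is at most $\E\int_{1-r}^\xi\max\{R_1,V_1\}$. Adding $\lambda_0p_0=\mu_0\,\E[1-\xi]$ finishes the proof.
\end{proof}

\subsection{The Choice of Weights}\label{sec:weights}

We take
\[
r=\frac{10}{11},\qquad \mu_1=1+\eta,\qquad \mu_2=0,\qquad \mu_m=1\quad(m\ge3),
\]
where
\[
\eta=\frac{1}{0.34^2\,e}-\frac1{0.34}+0.062\approx0.3032.
\]
By the negative binomial series,
\[
R_1(x)=\frac1x+x-1+\eta,\qquad R_2(x)=\frac1{x^2}-1,\qquad R_j(x)=\frac1{x^j}\quad(j\ge3).
\]
Finally, we set $\mu_0=R_1(0.67)\approx1.4657$. Define
\[
w(x)=\begin{cases}\dfrac1{ex^2}-0.598&\text{if }x\le0.34,\\[1.5ex] R_1(x)&\text{if }x\ge0.34.\end{cases}
\]
The two branches agree at $0.34$ by the choice of $\eta$, and $w$ is decreasing on $(0,1]$.

\begin{lemma}\label{lem:solution}
For these weights, \eqref{eq:dp} has a nonnegative continuous solution with $\max\{R_1,V_1\}\le w$.
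\end{lemma}

\begin{proof}
Let $G(x)=\ln(1/x)$ for $x\ge1/e$, and $G(x)=1/(ex)$ for $x\le1/e$. Then $G(1)=0$ and $-xG'(x)=\max\{1,G(x)\}$. Consequently,
\begin{equation}\label{eq:G}
\frac{G(x)}{x^j}=\int_x^1\frac{jG(y)+\max\{1,G(y)\}}{y^{j+1}}\,dy\qquad(j\ge1).
\end{equation}
So the functions $V_j(x)=G(x)/x^j$ for $j\ge2$ satisfy~\eqref{eq:dp} for all $j\ge2$. Define $V_1$ by~\eqref{eq:dp}, which makes it nonnegative. Comparing with~\eqref{eq:G} for $j=1$ gives
\[
V_1(x)=\frac{G(x)}x-\int_x^1\Delta(y)\,dy,\qquad
\Delta(y)=\max\{y^{-2},V_2(y)\}-\max\{y^{-2}-1,V_2(y)\}.
\]
Here $\Delta(y)=0$ for $y\le1/e$, and $\Delta(y)=\min\{1,(1+\ln y)/y^2\}$ for $y\ge1/e$.

The function $1+\ln y-y^2$ is strictly concave. It is negative at $0.4507$, positive at $1/2$, and zero at $1$. Let $\theta\in(0.4507,1/2)$ be its other zero. An antiderivative of $(1+\ln y)/y^2$ is $-(2+\ln y)/y$, so
\[
\int_{1/e}^1\Delta=(1-\theta)+e-\frac{2+\ln\theta}{\theta}=1+e-2\theta-\frac1\theta>0.598.
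\]
The last step uses that $2\theta+1/\theta$ decreases on $(0,1/2]$ and is less than $3.1202$ at $0.4507$.

For $x\ge1/e$, we obtain
\[
R_1(x)-V_1(x)=\frac{1+\ln x}{x}+\eta-\int_x^1(1-\Delta)\ \ge\ \eta-\Big(1-\frac1e-0.598\Big)>0.
\]
Thus $\max\{R_1,V_1\}=R_1=w$ in this range.

For $x\le1/e$, we have $V_1(x)\le U(x)$, where $U(x)=1/(ex^2)-0.598$. The difference $R_1-U$ vanishes at $0.34$. Its derivative $1-x^{-2}+2/(ex^3)$ is positive on $(0,1/e]$. Hence $\max\{R_1,U\}=w$ on this interval.
\end{proof}

\subsection{Putting Everything Together}\label{sec:together}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
The function $w$ is decreasing and $w(0.67)=\mu_0$. Therefore $\mu_0(1-\xi)+\int_{1/11}^\xi w$ is largest at $\xi=0.67$. By Lemmas~\ref{lem:dp} and~\ref{lem:solution}, every strategy satisfies
\begin{align*}
\sum_{m\ge0}\lambda_mp_m
&\le0.33\mu_0+\int_{1/11}^{0.34}\Big(\frac1{ex^2}-0.598\Big)dx+\int_{0.34}^{0.67}\Big(\frac1x+x-1+\eta\Big)dx\\
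&=0.33(\mu_0+\eta)+\frac{137}{17e}-0.598\cdot\frac{137}{550}+\ln\frac{67}{34}-0.16335\\
&<0.33(\mu_0+\eta)+2.96468-0.14895+0.67834-0.16335\\
&=0.33(\mu_0+\eta)+3.33072.
\end{align*}
The total weight is
\[
\Lambda=\sum_{m\ge0}\lambda_m=\frac{10}{11}(\mu_0+\eta)+10-\frac{100}{121}>10,
\]
and $0.363\,\Lambda=0.33(\mu_0+\eta)+3.33$. It follows that
\[
\sum_{m\ge0}\lambda_mp_m<0.363\,\Lambda+0.00072<0.36308\,\Lambda.
\]

Choose $H$ with $0.36309\sum_{m\le H}\lambda_m>0.36308\,\Lambda$, and let $B\ge10^5(H^2+2)$. By Lemma~\ref{lem:reduction}, a $0.3631$-competitive algorithm on $\mathcal I_B$ would give a strategy with $p_m\ge0.36309$ for all $m\le H$. This contradicts the last display.
\end{proof}

\section{The Algorithm}

We now prove Theorem~\ref{thm:lower}. After describing the algorithm, we express its value as an average over stopping times in Section~\ref{sec:II}. Section~\ref{sec:III} analyzes the collection of small items, and Section~\ref{sec:choice} analyzes the choice between large and small items.

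All small items have size at most $\varepsilon$, and we may assume that $\varepsilon$ is sufficiently small. Set $\delta=\varepsilon^{1/3}$ and $\tau=0.285$. The \emph{density order} lists the small items by decreasing $v_i/s_i$. Ties in value or density are broken by independent random labels, on which we condition throughout.

For a time $t\in[\tau,1]$ and a set $S$ of items, we use the following notation.
\begin{itemize}
\item $M$ is the highest value of a large item in $S$, and $u$ is the highest value of a small item in $S$. Each is $0$ if there is no such item. We put $D=(M-u)_+$.
\item $K$ is the longest prefix of the small items of $S$, in density order, with $s(K)\le(1+\delta)t$.
\item $Y=\frac{1-t}{t}\,v(K)$ is our estimate of the value of the good small items still to come.
\item $q=0$ if $S$ has no small item. Otherwise $q=\min\{1,Y/D\}$, with $q=1$ when $D=0$.
\end{itemize}

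\begin{center}
\fbox{\begin{minipage}{0.92\textwidth}
\textbf{Algorithm 1: Proportional Choice.}

\smallskip
\textbf{Phase I.} Reject every item that arrives by time $\tau$.

\smallskip
\textbf{Phase II.} When item $i$ arrives at time $t>\tau$, compute $K$ and $q$ for $S=S_t$.
\begin{itemize}
\item If $i$ is the most valuable large item of $S$, then with probability $1-q$ accept it and stop.
\item If $i$ is the most valuable small item of $S$, then with probability $q$ accept it and go to Phase III, keeping the current $S$ and $K$.
\end{itemize}
In all other cases reject $i$.

\smallskip
\textbf{Phase III.} Let $z$ be the first small item of $S\setminus K$ in density order. Accept each later small item that precedes $z$ in density order and fits. If $z$ does not exist, accept each later small item that fits.
\end{minipage}}
\end{center}

\subsection{Contribution of Phase II}\label{sec:II}

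Fix $t$ and a nonempty set $S$. The Phase II acceptance probabilities of the items of $S$, each viewed as the latest arrival, add up to $1$. This is the only property of the rule that the next lemma uses.

\begin{lemma}\label{lem:empty}
For every $t\ge\tau$ and every set $S$, conditioned on $S_t=S$, the algorithm has accepted nothing by time $t$ with probability at least $\tau/t$.
\end{lemma}

\begin{proof}
We use induction on $k=|S|$. The case $k=0$ is trivial. For $k\ge1$, all of $S$ arrives in Phase I with probability $(\tau/t)^k$. The last arrival time $y$ has density $ky^{k-1}/t^k$. Given $y>\tau$, the last item is uniform in $S$. Given also its identity, the other items have independent uniform times in $[0,y]$, so none of them was accepted with probability at least $\tau/y$. Averaged over its identity, the last item is then rejected with probability $1-1/k$. The probability in question is therefore at least
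\[
\Big(\frac\tau t\Big)^k+\int_\tau^t\frac{ky^{k-1}}{t^k}\cdot\frac\tau y\Big(1-\frac1k\Big)\,dy=\frac\tau t.\qedhere
\]
\end{proof}

Let $C$ be the expected value collected in Phase III if it starts at time $t$ with the set $S$. We take $C=0$ if $S$ has no small item. Define
\begin{equation}\label{eq:Pi}
\Pi_t(S)=(1-q)M+q(u+C)=u+(1-q)D+qC.
\end{equation}
The second equality holds because $q<1$ implies $M\ge u$. For a function $f$ on $[\tau,1]$, write
\[
\av{f}=\int_\tau^1\frac{\tau}{t^2}\,f(t)\,dt.
\]

\begin{lemma}\label{lem:avg}
$\E[\alg]\ge\av{\E[\Pi_t(S_t)]}$.
\end{lemma}

\begin{proof}
Fix a set $S$ and an item $i\in S$. The density of the event that $i$ arrives at time $t$ and $S_t=S$ is $t^{|S|-1}(1-t)^{n-|S|}=\Pr[S_t=S]/t$. Given this event, Lemma~\ref{lem:empty} applied to $S\setminus\{i\}$ shows that the knapsack is empty with probability at least $\tau/t$. The order of the remaining items is independent of the past. For each $i\in S$, multiply its acceptance probability by the total value that its acceptance brings. These products add up to $\Pi_t(S)$. Summing over $S$ and integrating over $t$ gives the claim.
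\end{proof}

\subsection{Contribution of Phase III}\label{sec:III}

Let $O$ be the longest prefix of all small items, in density order, with $s(O)\le1$. Let $V=v(O)$. Either $O$ contains every small item, or $s(O)>1-\varepsilon$. In both cases, a set of small items of total size at most $\sigma$, where $\sigma\ge1$, has value at most $\sigma V/(1-\varepsilon)$. If $M^*$ is the highest value of a large item, or $0$ if there is none, then
\begin{equation}\label{eq:opt}
V\le\opt\le\max\{M^*,\,V/(1-\varepsilon)\}.
\end{equation}

\begin{lemma}\label{lem:good}
Fix $t\in[\tau,1]$ and let $S=S_t$. There is an event $\mathcal G$ of probability $1-O(\delta)$, depending only on the small items of $S$, on which $O\cap S\subseteq K$ and $qC\ge q\cdot v(O\setminus S)$. Moreover, $\E[Y]\le(1-t)V+O(\delta)V$.
\end{lemma}

\begin{proof}
Let $O^+$ be the longest prefix of all small items with $s(O^+)\le1+3\delta$. Let $\mathcal G$ be the event that the following three conditions hold:
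\begin{enumerate}
\item[(a)] $s(O\cap S)\le(1+\delta)t$;
\item[(b)] $O^+$ contains every small item, or $s(O^+\cap S)>(1+\delta)t$;
\item[(c)] $s(O^+\setminus S)\le1-\varepsilon$.
\end{enumerate}
Each of the three sums has variance $O(\varepsilon)$. The mean in (a) is at most $t$. The mean in (b) is at least $(1+2\delta)t$ unless $O^+$ contains every small item. The mean in (c) is at most $(1-\tau)(1+3\delta)\le0.8$. By Chebyshev's inequality, $\mathcal G$ fails with probability $O(\varepsilon/\delta^2)=O(\delta)$.

Assume that $\mathcal G$ holds. By (a), $O\cap S\subseteq K$. So $z\notin O$ if $z$ exists, and Phase III tries to accept every item of $O\setminus S$. By (b), $K\subseteq O^+$, and every item that Phase III tries to accept lies in $O^+\setminus S$. By (c), all these items fit together with the small item accepted in Phase II. This proves the first claim.

For the second claim, $v(K)\le v(O^+\cap S)$ on $\mathcal G$, and $v(K)=O(V)$ always. Also $v(O^+)\le(1+O(\delta))V$. Hence $\E[v(K)]\le tV+O(\delta)V$.
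\end{proof}

\subsection{Choosing Between Large and Small Items}\label{sec:choice}

For $F,Y\ge0$, define
\[
\varphi(F,Y)=F-\big(\sqrt F-\sqrt Y\big)_+^2=\inf_{0<a\le1}\Big(aF+\frac{1-a}{a}\,Y\Big).
\]
The second form shows that $\varphi$ is nondecreasing in $Y$, positively homogeneous, and superadditive. The next lemma is the reason for choosing $q$ proportional to $Y$: its bound does not involve the large items.

\begin{lemma}\label{lem:choice}
For every $t$, $S$ and $F\ge0$, we have $(1-q)D+qF\ge\varphi(F,Y)$.
\end{lemma}

\begin{proof}
If $q=1$, the left side is $F\ge\varphi(F,Y)$. If $q=0$, then $Y=0$ and $\varphi(F,Y)=0$. Otherwise $D=Y/q$, and the left side is the expression in the infimum with $a=q$.
\end{proof}

With $S=S_t$, and with the maximum of the empty set equal to $0$, let
\[
f(t)=\E\Big[\max_{i\in O\cap S}v_i+\varphi\Big(v(O\setminus S),\ \frac{1-t}{t}\,v(O\cap S)\Big)\Big].
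\]

\begin{lemma}\label{lem:payoff}
For every $t\in[\tau,1]$,
\begin{align*}
\E[\Pi_t(S_t)]&\ge f(t)-O(\delta)V,\\
\E[\Pi_t(S_t)]&\ge tM^*+(1-t)\big(f(t)-tV\big)-O(\delta)V.
\end{align*}
\end{lemma}

\begin{proof}
Condition on the large items of $S_t$. They are independent of the small items of $S_t$. On $\mathcal G$, equation~\eqref{eq:Pi} and Lemmas~\ref{lem:good} and~\ref{lem:choice} show that $\Pi_t(S_t)$ is at least the random variable in the definition of $f$. That variable is at most $V$, and $\Pi_t\ge0$ always. So the conditional expectation of $\Pi_t(S_t)$ is at least $f(t)-O(\delta)V$. This proves the first inequality.

With probability $t$ we have $M=M^*$ because the best large item has arrived. (If there is no large item, then $M=M^*=0$ always.) In that case
\[
\Pi_t(S_t)\ge u+D-qD\ge M^*-Y.
\]
By Lemma~\ref{lem:good}, the conditional expectation is then at least $M^*-(1-t)V-O(\delta)V$. Use this bound with probability $t$, and the previous bound with probability $1-t$.
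\end{proof}

It remains to bound $f$. We first treat $k$ items of value $1$. For $J\sim\mathrm{Bin}(k,t)$, let
\[
f_k(t)=1-(1-t)^k+\E\Big[\varphi\Big(k-J,\ \frac{1-t}{t}J\Big)\Big].
\]
The following lemma is a moment calculation, which is carried out in Appendix~\ref{app}.

\begin{lemma}\label{lem:equal}
For every $k\ge1$, we have $\av{f_k}\ge0.3572\,k$ and $\av{(1-t)(f_k(t)-kt)}\ge0$.
\end{lemma}

\begin{lemma}\label{lem:general}
$\av{f}\ge0.3572\,V$ and $\av{(1-t)(f(t)-tV)}\ge0$.
\end{lemma}

\begin{proof}
Number the items of $O$ so that $v_1\ge\dots\ge v_\ell$. Put $d_k=v_k-v_{k+1}\ge0$ for $k<\ell$, and $d_\ell=v_\ell$. The vector of values is $\sum_kd_k\mathbf 1_{[k]}$, and $V=\sum_kkd_k$. For every $S$,
\[
\max_{i\in O\cap S}v_i=\sum_kd_k\cdot\mathbf 1\big[S\cap[k]\ne\emptyset\big].
\]
Both arguments of $\varphi$ in the definition of $f$ are linear in the values. Since $\varphi$ is homogeneous and superadditive, $f\ge\sum_kd_kf_k$. Now apply Lemma~\ref{lem:equal}.
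\end{proof}

\subsection{Putting Everything Together}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Algorithm 1 runs in polynomial time and never exceeds the capacity. Lemmas~\ref{lem:avg}, \ref{lem:payoff} and~\ref{lem:general} give
\[
\E[\alg]\ge\max\big\{0.3572\,V,\ \av{t}\,M^*\big\}-O(\delta)V.
\]
Here $\av{t}=\tau\ln(1/\tau)>0.3577$. By~\eqref{eq:opt}, the right side is at least $(0.3572-O(\delta))\,\opt$.
\end{proof}

\appendix
\section{Omitted Proof From the Algorithm Analysis}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:equal}]
For $k=1$ we have $f_1(t)=t$. Both claims then hold, because $\av{t}>0.3577$. From now on let $k\ge2$.

\paragraph{A bound for each $t$.}
Fix $t\in[\tau,1)$. Put $F=k-J$, $Y=\frac{1-t}{t}J$ and $p=t(1-t)$. We always have $\varphi(F,Y)\ge2\sqrt{FY}-Y$. When $J=k$, the left side is $0$ and the right side is $-k(1-t)/t$. Since $\E[Y]=k(1-t)$, this gives
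\[
\E[\varphi(F,Y)]\ge2\,\E\big[\sqrt{FY}\big]-k(1-t)+k(1-t)t^{k-1}.
\]
Let $Z=J(k-J)/(k^2p)$, so that $\sqrt{FY}=k(1-t)\sqrt Z$. We have $2\sqrt Z\ge3Z-Z^2$, because $2a-3a^2+a^4=a(a-1)^2(a+2)\ge0$ for $a\ge0$.

The number $J(k-J)$ counts the ordered pairs consisting of an item that has arrived and one that has not. Counting such pairs, and pairs of such pairs, gives
\[
\E[Z]=\frac{k-1}{k},\qquad
\E[Z^2]=\frac{(k-1)^2}{k^3p}+\frac{(k-1)(k-2)(k-3)}{k^3}.
\]
Substituting, we obtain
\begin{equation}\label{eq:fk}
f_k(t)\ge k(1-t)+1-(1-t)^k+\Big(3-\frac{11}k+\frac6{k^2}\Big)(1-t)-\Big(1-\frac1k\Big)^2\frac1t+k(1-t)t^{k-1}.
\end{equation}

\paragraph{Averaging over $t$.}
We have $\av{t}=\tau\ln(1/\tau)$, and $\av{t^j}=\tau(1-\tau^{j-1})/(j-1)$ for $j\ne1$. For $\tau=0.285$, the values we need, rounded to six decimals, are as follows.
\[
\begin{array}{c|ccccccc}
j&-1&0&1&2&3&4&5\\\hline
\av{t^j}&1.611886&0.715&0.357751&0.203775&0.130925&0.092801&0.070780\\
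\av{(1-t)^j}&&0.715&0.357249&0.203273&0.122147&0.075746&0.047966
\end{array}
\]

For the first claim, \eqref{eq:fk} gives
\[
\av{f_k}-k\av{1-t}\ \ge\ \Big[0.1748-\av{(1-t)^k}-\frac{0.7060}k+\frac{0.5316}{k^2}\Big]+k\av{(1-t)t^{k-1}}.
\]
For $k=2,3,4$, the right side exceeds $0.05$, $0.09$ and $0.10$, respectively. The bracket increases with $k\ge2$ and exceeds $0.006$ at $k=5$, and the last term is nonnegative. Hence $\av{f_k}\ge k\av{1-t}\ge0.3572\,k$ for all $k\ge2$.

For the second claim, subtract $kt$ from both sides of~\eqref{eq:fk} and multiply by $1-t$. This gives
\begin{align*}
\av{(1-t)(f_k(t)-kt)}\ \ge\ &\Big[0.0492\,k+0.0701-\av{(1-t)^{k+1}}-\frac{0.4423}k+\frac{0.3227}{k^2}\Big]\\
&+k\av{(1-t)^2t^{k-1}}.
\end{align*}
For $k=2$, the right side exceeds $0.06$. The bracket increases with $k\ge2$ and exceeds $0.03$ at $k=3$, and the last term is again nonnegative. So the right side is positive for all $k\ge2$.
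\end{proof}

\end{document}
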